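\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{The density dependence of the transition temperature of a Bose fluid in a periodic host}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transition temperature of a dilute Bose gas is calculated through second order in the interaction for an arbitrary periodic host (pores, an adsorbed film, or a network of channels) and for any ratio of thermal wavelength to period. The known second-order result for the homogeneous gas is a special case. At low density the shift has the form $\gamma(na^3)^{1/3}$. For weak repulsion in a host of porosity $P$ we find $\gamma\ge1.32\,m^*/(mP)$, which is of the size observed in $^4$He-Vycor. In every host other than free space, the ratio $T_c/T_0$ of a weakly interacting gas passes through a maximum, whose position and height we obtain.
\end{abstract}

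\maketitle

The effect of a weak repulsion on the Bose-Einstein condensation temperature $T_c$ was disputed for forty years. Reppy {\it et al.}~\cite{Reppy} measured it for $^4$He in Vycor glass and compared $T_c$ with the transition temperature $T_0$ of an ideal gas of the same density $n$ and effective mass $m^*$. They found $T_c/T_0=1+\gamma(na^3)^{1/3}$ with $\gamma=5.1\pm0.9$, for $a=0.22$ nm and $m^*=1.34m$, followed at higher density by a maximum like that of hard spheres~\cite{GCL}. For the homogeneous gas the coefficient has since been settled. Baym {\it et al.}~\cite{Baym} reduced the problem to a classical field theory, which was then simulated~\cite{AM,KPS}. Arnold, Moore, and Tom\'a\v{s}ik (AMT)~\cite{AMT} carried the expansion in $z=an^{1/3}$ to second order,
\begin{equation}
T_c/T_0=1+c_1z+(c_2'\ln z+c_2'')z^2+\cdots,\label{amt}
\end{equation}
with $c_1=1.32(2)$, $c_2'=19.7518$, and $c_2''=75.7(4)$. Rigorous upper bounds are given in Ref.~\cite{SU}. The measured slope is four times $c_1$, and it has been doubted that Vycor can be treated as a homogeneous gas~\cite{AT,KPS}.

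Motivated by this discrepancy, we remove the assumption of homogeneity. It is an old idea that a host renormalizes the mass and the coupling~\cite{WRFS}. Periodic potentials have been studied in mean-field theory~\cite{MF}, simulations in an optical lattice show a strongly enhanced shift~\cite{Nguyen}, and the free volume of Vycor was considered in Ref.~\cite{GC}. We know of no controlled counterpart of Eq.~(\ref{amt}) for such systems. We give one in Eq.~(\ref{low}), for low density and any strength of repulsion, and in Eq.~(\ref{main}), for weak repulsion and any density.

In this letter we use the effective-theory matching of Refs.~\cite{AM,AMT}. Our expansions therefore have the same standing as Eq.~(\ref{amt}): they are controlled asymptotic series, not mathematical theorems. The only nonperturbative input comes from the two-component theory with action
\begin{equation}
\int d^3x\left[\tfrac12(\nabla\phi)^2+\tfrac12r\phi^2+\tfrac1{24}u(\phi^2)^2\right].\label{o2}
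\end{equation}
Let $X$ be the thermal average of $\phi^2$ in dimensional regularization, and let $r$ be the $\overline{\rm MS}$ parameter at the scale $u/3$. At the transition $X=\kappa u$ and $r={\cal R}u^2$, with $\kappa=-0.001198(17)$ and ${\cal R}=0.001920(2)$~\cite{AM}. A recent redetermination gives ${\cal R}=0.001902(5)$~\cite{Okuda}. We set $\hbar=k_B=1$ and $\beta=1/T$. Error estimates hold up to logarithms.

The host is connected and periodic in three directions, with period of order $\ell$. The one-particle Hamiltonian is $h=-\nabla^2/2m+V$, with smooth $V$ and possibly smooth hard walls. We also allow a film (free motion on a smooth surface) and a network of thin channels with Kirchhoff junctions. In these cases gradients and wave vectors are projected on the surface or channel. The pair interaction is repulsive and of short range. Brackets $\langle f\rangle$ denote the integral of $f$ over the accessible part of a cell divided by the full cell volume, and $n$ is counted per unit volume of the sample. The ground state $w>0$ is normalized by $hw=0$ and $\langle w^2\rangle=1$.

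We need two properties of the lowest band. A Bloch state near its bottom can be written as $w(1+\eta)e^{i(k\cdot x+\theta)}$, with $\eta$ and $\theta$ real and periodic. Its energy is
\begin{equation}
\frac{\langle w^2[\,|\nabla\eta|^2+(1+\eta)^2|k+\nabla\theta|^2]\rangle}{2m\langle w^2(1+\eta)^2\rangle}.
\end{equation}
At order $k^2$ we may put $\eta=0$, and the minimizing phase $\theta_k$ is linear in $k$. With $e_k=|k+\nabla\theta_k|^2/2m$, the energy is $\epsilon_2=\langle w^2e_k\rangle\equiv\frac12k\cdot M^{-1}k$, and we define $m^*=(\det M)^{1/3}$. At order $k^4$ the change in $\theta$ does not contribute, because $\theta_k$ is stationary. Minimizing $\langle w\eta\,h\,w\eta\rangle+2\langle w\eta f_k\rangle$, where $f_k=w(e_k-\epsilon_2)$, gives
\begin{equation}
\epsilon_4=-\langle f_k\,h^{-1}f_k\rangle\le0,\label{e4}
\end{equation}
a sign known in homogenization theory~\cite{Conca}. In coordinates that make $M$ isotropic, we write the angular average of $\epsilon_4$ as $-\epsilon_2^2/E$.

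The first property follows from the trial phase $\theta=0$, which gives $m^*\ge m$. For a film it gives ${\rm tr}\,M^{-1}\le2/m$ and hence $m^*\ge3m/2$, with equality for minimal surfaces of cubic symmetry~\cite{AW}.

The second property is that $1/E>0$ in every host except free space. If $1/E=0$, then $f_k=0$ for all $k$. The three functions $U_j$ defined by $k\cdot U=k\cdot x+\theta_k$ then obey $\nabla U_i\cdot\nabla U_j=m(M^{-1})_{ij}$ at every point. The right side has rank three, which is impossible on a surface or a channel. In three dimensions it makes $U$ an isometry up to a fixed linear map, so $U$ is affine and the periodic $\theta_k$ is constant. The Euler equation $\nabla\cdot(w^2\nabla U_j)=0$ then makes $w$ constant, and there is neither a wall nor a potential.

We first consider the low-density regime, where $\lambda=(2\pi/m^*T)^{1/2}$ is much larger than $\ell$. Define $a^*$ by writing the ground-state energy of two particles in a large periodic sample of volume ${\cal V}$ as $4\pi a^*/(m^*{\cal V})$. With $T_0=(2\pi/m^*)[n/\zeta(3/2)]^{2/3}$ and now $z=a^*n^{1/3}$, we find
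\begin{equation}
\frac{T_c}{T_0}=1+c_1z+(c_2'\ln z+c_2'')z^2-b\,n^{2/3}+O(n),\label{low}
\end{equation}
where
\begin{equation}
b=\frac{5\pi\zeta(5/2)}{\zeta(3/2)^{5/3}\,m^*E}\simeq\frac{4.25}{m^*E}.
\end{equation}

To derive this, note that only the bottom of the lowest band is populated. Its envelope field has a local Hamiltonian, invariant under translations and time reversal. Since $k\sim n^{1/3}$ and $T\sim n^{2/3}$, the energy per particle in units of $T$ is of order $n^{1/3}$ for the contact interaction and $n^{2/3}$ for $\epsilon_4$. It is of order $n$ for two-body terms with two gradients and $n^{4/3}$ for three-body terms. Terms with an odd number of gradients are forbidden by time reversal or are total derivatives at this order. Critical fluctuations, which have the still smaller wave number $a^*/\lambda^2$, do not enhance the higher terms.

After a volume-preserving linear change of coordinates, $\epsilon_2$ and the contact term describe a homogeneous gas with parameters $m^*$ and $a^*$, and they give Eq.~(\ref{amt}). The term $\epsilon_4$ is needed only to first order and only in the ideal gas. With $N(\epsilon)=1/(e^{\beta\epsilon}-1)$, it changes the critical density by
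\begin{equation}
\delta n=\int\frac{d^3k}{(2\pi)^3}\,\epsilon_4N'(\epsilon_2)=\frac{15\,\zeta(5/2)\,T}{4E\lambda^3}.
\end{equation}
The relation $\delta T_c/T_0=-\frac23\delta n/n$ completes Eq.~(\ref{low}).

The slope measured in a host is thus $\gamma=c_1a^*/a$. If $a$ is small compared with the scale on which $w$ varies, the two-particle energy is $g\langle w^4\rangle/{\cal V}$ with $g=4\pi a/m$. If the accessible volume fraction is $P$, the Schwarz inequality gives $1=\langle w^2\rangle^2\le P\langle w^4\rangle$. Therefore
\begin{equation}
\gamma=c_1\frac{m^*}{m}\langle w^4\rangle\ \ge\ c_1\frac{m^*}{mP}\ \ge\ \frac{c_1}{P},\label{slope}
\end{equation}
and free space has the smallest slope of all hosts.

For a film, $w^2=\langle w^4\rangle=\ell_s$, the sample volume per unit area. The pair wave function of two discs of diameter $a$ rises as $\ln(|x-y|/a)/\ln(\ell/a)$ until the separation reaches $\ell$. Its kinetic energy gives $g=4\pi/[m\ln(\ell^2/a^2)]$, so that to logarithmic accuracy
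\begin{equation}
\gamma a=c_1\frac{m^*}{m}\,\frac{\ell_s}{\ln(\ell^2/a^2)}.\label{film}
\end{equation}
In a film the slope is set by the geometry and hardly depends on the size of the atom.

It is instructive to insert the parameters of Vycor. With $P\simeq0.3$~\cite{Levitz} and the fitted $m^*=1.34m$, the first bound in Eq.~(\ref{slope}) is $5.9$. For a film lining pores of diameter $d=6$ nm we have $\ell_s\simeq d/4P=5$ nm, and Eq.~(\ref{film}) with $\ell=d$ and $m^*=3m/2$ gives $\gamma\simeq7$. A slope near 5 is therefore what $c_1=1.32$ leads one to expect. These estimates are not a fit. Vycor is disordered, the measured range has $z\gtrsim0.1$, where the second-order terms are not small, and the fitted mass lies below the asymptotic bound for films.

Equation~(\ref{low}) also contains a maximum. Since $b>0$ in every host other than free space, for $a^*\ll\sqrt b$ the ratio $T_c/T_0$ rises to
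\begin{equation}
1+\frac{(c_1a^*)^2}{4b}\quad\mbox{at}\quad n^{1/3}=\frac{c_1a^*}{2b}
\end{equation}
and then falls. All other terms are of higher order in $a^*$ at this density, so the maximum lies within the range of the expansion. It is distinct from the hard-sphere maximum of Ref.~\cite{GCL}.

We turn to higher densities, where $\lambda/\ell$ is arbitrary and many bands are populated. We keep the host and $T$ fixed and expand the critical density $n_c$ in the contact coupling $g$.

Add to $h$ the Hartree-Fock potential $W=2g\rho(x)$, where $\rho$ is the critical density profile of an ideal gas in the potential $V+W$. Two iterations fix $\rho$ to the accuracy needed. From here on $w$, $m^*$, and the heat kernel $p_t(x,y)$ refer to $h+W$, with its ground-state energy subtracted. At long times $p_t(x,x)=w^2(m^*/2\pi t)^{3/2}[1+O(1/t)]$. For a small gap $s\equiv q^2/2m^*$, the ideal density is therefore
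\begin{align}
\rho_s(x)&=\sum_{j\ge1}e^{-j\beta s}p_{j\beta}(x,x)\nonumber\\
&=\rho-\frac{m^*Tq}{2\pi}\,w^2-s\chi+O(s^{3/2}),\label{rho}
\end{align}
which defines $\chi(x)$. If a further potential $2gf(x)$ is added at fixed gap, the mean density changes by $2g\langle(f-\langle w^2f\rangle)\partial_s\rho_s\rangle$. The singular part of $\partial_s\rho_s$ is proportional to $w^2$ and drops out. At $s=0$ the change is
\begin{equation}
\Gamma[f]=2g\left(\langle\chi\rangle\langle w^2f\rangle-\langle\chi f\rangle\right).\label{Gam}
\end{equation}

For $0<\tau<\beta$, let $G_\pm(x,y;\tau)$ be the sum of $e^{-st}p_t(x,y)$ over the positive times $t\in\pm\tau+\beta{\bf Z}$. Write $\{F\}=\langle\int dy\int_0^\beta d\tau\,F\rangle$. The vertex correction, the self-energy, and the vacuum diagram of order $g^2$ are given by
\begin{align}
L(s)&=\{w^2(x)w^2(y)\,G_+(G_++4G_-)\},\nonumber\\
S(s)&=2\{w(x)w(y)\,G_+^2G_-\},\nonumber\\
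B(s)&=\tfrac12\{G_+^2G_-^2\},
\end{align}
and we set $K(s)=S\,\partial_s\langle\rho_s\rangle-\partial_sB$.

In three dimensions the vacuum part of $G_\pm^2$ produces a $\tau^{-3/2}$ divergence at an end point. Taking the Hadamard finite part amounts to expressing the bare coupling through $g=4\pi a/m$. In a film the divergence is $\tau^{-1}$, and subtracting that term over the whole interval corresponds to $g=4\pi/[m\ln(4e^{-\gamma_E}/mTa^2)]$, with $\gamma_E$ Euler's constant. In a channel there is no divergence.

Let $L_0$ and $K_0$ be the constant terms in the expansions of $L$ and $K$ in powers of $\sqrt s$ and $\ln\beta s$. Our general result is
\begin{align}
n_c={}&\langle\rho\rangle+m^*T\kappa u\left(1+\Gamma[w^2]\right)+g^2K_0\nonumber\\
&+\frac{\langle\chi\rangle u^2}{2m^*}\left[\frac{\ln\left(u/9\sqrt{2m^*T}\,\right)+\frac12}{72\pi^2}-{\cal R}-\frac\kappa3\right]\nonumber\\
&+O(g^3),\label{main}
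\end{align}
where
\begin{equation}
u=12m^{*2}T\left(g\langle w^4\rangle-g^2L_0\right).\label{u}
\end{equation}
Apart from $\kappa$ and ${\cal R}$, everything in it is determined by the one-particle problem.

The derivation has three steps. First, only the static mode at the bottom of the band becomes soft at the transition, and all other modes can be integrated out perturbatively. In the rescaled coordinates, the substitution $\psi=(m^*T)^{1/2}w\,(\phi_1+i\phi_2)$ gives Eq.~(\ref{o2}), with $u$ equal to $12m^{*2}T$ times the effective coupling. The self-energy of order $g$ is local and is already contained in $W$, so the field needs no further renormalization at this order. The zero-momentum vertex of the full theory is $g\langle w^4\rangle-g^2L(s)$. The corresponding loop of Eq.~(\ref{o2}) is a pure multiple of $1/q$. Comparing the constant terms gives Eq.~(\ref{u}).

The host also generates the operators $(\nabla^2\phi)^2$, $\phi^2(\nabla\phi)^2$, and $\phi^6$, together with their anisotropic partners. Their coefficients are of order $1$, $g$, and $g^2$. The only scale of the critical theory is $u$, so they change $X$ by amounts proportional to $u^3$, $gu^2$, and $g^2u$. All three are $O(g^3)$.

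Second, the density is minus the derivative of the free energy with respect to the chemical potential $\mu$. The parameters of Eq.~(\ref{o2}), and the free energy of the eliminated modes, are regular in $\mu$. In the critical region $X=O(g)$ and $r=O(g^2)$. The dependence of $u$ and $m^*$ on $\mu$ multiplies the averages of $\phi^4$ and $(\nabla\phi)^2$ and contributes only beyond second order. Hence
\begin{equation}
n=A_0+A_1X+A_2Y+O(g^3),\qquad Y\equiv r+\tfrac13uX,\label{ope}
\end{equation}
with coefficients $A_i$ that are independent of $\mu$ and can be computed in perturbation theory.

Third, we fix the $A_i$ in the normal phase, in the window $u\ll q\ll\min(\lambda^{-1},\ell^{-1})$, where both theories are perturbative. As the common variable we use the exact inverse susceptibility, $q^2=2m^*s$. In the theory (\ref{o2}) the tadpole is absorbed in $q$, and
\begin{align}
X&=-\frac q{2\pi}+{\rm const}\times\frac{u^2}q+\cdots,\nonumber\\
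Y&=q^2+\frac{u^2}{72\pi^2}\left[\ln\frac{u}{9q}+\frac12\right]+O(u^3/q).\label{XY}
\end{align}
The second line is the Dyson equation at zero momentum. The sunset diagram enters it with coefficient $2u^2/9$ and has the value $[\ln(\Lambda/3q)+\frac12]/16\pi^2$ at the scale $\Lambda=u/3$.

In the full theory, include in the propagator the potential $2gn(x)$ of the exact density profile, and call the resulting gap $s'$. The remaining diagram of order $g^2$ contributes $-g^2B$ to the free energy and $-g^2S$ to the gap. Thus $n=\langle\rho_{s'}\rangle-g^2\partial_sB$ and $s=s'-g^2S$, which combine to $n=\langle\rho_s\rangle+g^2K$. By Eq.~(\ref{rho}), the potential $2gn(x)$ differs from $W$ by $-2g(m^*Tq/2\pi)w^2$ at leading order, and the effect of this difference is given by Eq.~(\ref{Gam}). Through order $g^2$, and keeping terms of total degree at most two in $g$ and $q$, we obtain
\begin{equation}
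n=\langle\rho\rangle-\frac{m^*Tq}{2\pi}\left(1+\Gamma[w^2]\right)-s\langle\chi\rangle+g^2K(s).\label{full}
\end{equation}

Logarithms of $s$ arise only at large separations. There
$$G_\pm\simeq w(x)w(y)\,\frac{m^*T\,e^{-q|x-y|}}{2\pi|x-y|},$$
with corrections of second order in gradients if distances are measured in the coordinates $U$. The logarithmic parts are therefore
\begin{equation}
g^2S\simeq-\frac{u^2\ln q}{144\pi^2m^*},\qquad g^2B\simeq\frac{Tu^2\,q\ln q}{288\pi^3}.
\end{equation}
The terms in $q^{-1}\ln q$ cancel in $K$, leaving
\begin{equation}
g^2K=\frac{\rm const}q+\frac{\langle\chi\rangle u^2}{288\pi^2m^*}\ln\beta s+g^2K_0+o(1).\label{K}
\end{equation}

We now compare Eq.~(\ref{full}) with Eqs.~(\ref{ope}) and (\ref{XY}). The terms in $q$ give $A_1=m^*T(1+\Gamma[w^2])$, and those in $q^2$ give $A_2=-\langle\chi\rangle/2m^*$. The logarithm in $A_2Y$ then equals that in Eq.~(\ref{K}), as it must. The constant terms give
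$$A_0=\langle\rho\rangle+g^2K_0+\frac{\langle\chi\rangle u^2}{144\pi^2m^*}\left[\ln\frac u{9\sqrt{2m^*T}}+\frac12\right].$$
Inserting the critical values $X=\kappa u$ and $Y=({\cal R}+\kappa/3)u^2$ in Eq.~(\ref{ope}) yields Eq.~(\ref{main}).

Free space provides a check. There $w=1$, $\Gamma=0$, $\chi=\beta\zeta(1/2)/\lambda^3$, and $L_0=6\chi$. With $\alpha=a/\lambda$, Eq.~(\ref{main}) becomes
\begin{align}
n_c\lambda^3={}&\zeta(3/2)+192\pi^3\kappa\alpha+C\alpha^2\nonumber\\
&+32\pi\zeta(1/2)\,\alpha^2\left[\ln\alpha-72\pi^2{\cal R}-96\pi^2\kappa\right].
\end{align}
These are the terms found by AMT, and the pure number $C$ consists of the loop integrals that they evaluated.

To first order, Eq.~(\ref{main}) takes the simple form
\begin{equation}
n_c=n_0+12\kappa g\,m^{*3}T^2\langle w^4\rangle+\Gamma[\rho].\label{first}
\end{equation}
Here $n_0$ is the ideal critical density, and all quantities refer to the bare host. The second term comes from critical fluctuations. The third has no homogeneous counterpart. It is of the same order in $g$, and it arises because the thermal cloud reshapes the potential.

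Equation~(\ref{first}) can be evaluated in closed form for a simple model of a porous glass, the cubic network of channels of length $\ell$. Here $m^*=3m$ and $w^2=\langle w^4\rangle=\ell^2/3$. Let $F$ be the Green function of $-\partial^2+\nu^2$, with values $F_{00}$ at one junction and $F_{01}$ between neighboring junctions. Let $F_D$ be the Green function of a single channel with Dirichlet ends. Along a channel,
$$F(x,x)=F_D(x,x)+(\sigma^2+\sigma'^2)F_{00}+2\sigma\sigma'F_{01},$$
where $\sigma=\sinh\nu x/\sinh\nu\ell$ and $\sigma'=\sinh\nu(\ell-x)/\sinh\nu\ell$. The junction condition is $F_{01}=F_{00}\cosh\nu\ell-(\sinh\nu\ell)/6\nu$. Together these give $F(x,x)=F_{00}+\frac23F_D(x,x)$.

Up to additive constants, $\rho$ and $\chi$ are therefore $\frac23$ of their values for the Dirichlet channel. Those are sums of $(2/\ell)\sin^2(\pi jx/\ell)$ with weights $N_j$ and $\beta N_j(1+N_j)$ respectively, where $N_j=N(\pi^2j^2/2m\ell^2)$. Since $w$ is constant, $\Gamma[\rho]$ is $-6g/\ell^2$ times the covariance of $\rho$ and $\chi$ along a channel. At every temperature, then,
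\begin{equation}
n_c=n_0+108\kappa g\ell^2m^3T^2-\frac{4g}{3\ell^4T}\sum_{j\ge1}N_j^2(1+N_j).
\end{equation}
Both corrections are negative, so in this host a weak repulsion raises $T_c$ at all densities.

For a film with $\lambda\ll\ell$, the leading term $n_0$ is itself of interest. We have $p_t(x,x)\simeq m/2\pi t$ for $t\ll m\ell^2$, with faster decay at longer times. Equation~(\ref{rho}) then gives $n_0\simeq mTD/2\pi\ell_s$, where $D=\ln(T/T_*)$ and $T_*$ is a constant of the surface. It follows that
\begin{equation}
\frac{d(T_c/n^{2/3})}{d\,n^{1/3}}=\frac{2\pi\ell_s}m\,\frac{D-2}{D(D+1)}.
\end{equation}
The last factor stays between $0.083$ and $0.102$ for $3\le D\le8$, so even an ideal film gives a nearly straight line in the plot used in Ref.~\cite{Reppy}. With $\ell_s=5$ nm, and the values of $a$ and $m^*$ used there, this line would be read as $\gamma\simeq5$ to $6$. The most dilute of the measured films has $D\simeq1.4$, below this range, and we cannot say how the observed slope divides between this effect and Eq.~(\ref{film}).

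In conclusion, the second-order theory of the transition temperature, previously available only in free space, extends to every periodic host with no new nonperturbative constant. The homogeneous coefficients are unchanged. The host enhances the initial slope, adds a second term linear in the interaction, and forces a maximum in $T_c/T_0$ at weak coupling. We have not treated quenched disorder, which a quantitative description of Vycor would require. For atoms in an optical lattice, however, every ingredient of Eq.~(\ref{main}) is fixed by the band structure and the scattering length, and the formula can be tested with no adjustable parameter.

\end{document}
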